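# The fixed-speed limit in kinetic swarming models: noise, sharp rates and singular interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bostan and Carrillo proved that kinetic swarming equations with strong self-propulsion and friction converge to a Vicsek-type equation on the velocity sphere. Their theorem gives no rate. It requires smooth kernels, no noise, and compactly supported data that avoid zero velocity. We prove the limit with noise for every initial law with a finite first moment, including laws with particles at rest, and we obtain sharp rates. Under a negative moment condition on the initial speed, the Wasserstein error at positive times is $\sqrt{\sigma\varepsilon/\pi}+O(\varepsilon)$, while the law of position and direction converges at the faster, optimal rate $\varepsilon$. We also prove the limit for Morse and Coulomb forces and discontinuous alignment weights, with and without noise.

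## 1. Introduction

### 1.1 Setting

Let $d\ge2$, $\sigma\ge0$ and $0<\varepsilon\le1$. Write $M=\mathbb R^d\times\mathbb S^{d-1}$ and $P_\omega=I-\omega\otimes\omega$. Fix a force kernel $K$, for instance $K=-\nabla U$, and an alignment weight $h$. A measure $f$ with spatial density $\rho=\int f\,dv$ and current $j=\int vf\,dv$ generates the *field*
$$a[f]=(b,c)=(K*\rho+h*j,\;h*\rho).$$
We compare the equations
$$\partial_tf^\varepsilon+v\cdot\nabla_xf^\varepsilon+\operatorname{div}_v\Big(f^\varepsilon\big[b-cv+\varepsilon^{-1}(1-|v|^2)v\big]\Big)=\sigma\Delta_vf^\varepsilon,\qquad f^\varepsilon_0=f^{\rm in},\tag{1}$$
$$\partial_tf+\omega\cdot\nabla_xf+\operatorname{div}_\omega(fP_\omega b)=\sigma\Delta_\omega f\quad\text{on }M,\qquad f_0=\Pi f^{\rm in},\tag{2}$$
each driven by its own field. The operator $\Pi$ moves mass from $(x,v)$ to $(x,v/|v|)$ and spreads mass at $(x,0)$ uniformly over $\{x\}\times\mathbb S^{d-1}$. The force $\varepsilon^{-1}(\alpha-\beta|v|^2)v$ of [1] reduces to ours by scaling.

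A *solution* is the family of time marginals, with locally bounded first moments, of a solution of the corresponding characteristic equation:
$$dX=V\,dt,\qquad dV=\big[b(t,X)-c(t,X)V+\varepsilon^{-1}(1-|V|^2)V\big]dt+\sqrt{2\sigma}\,dB,\tag{3}$$
$$dY=\Omega\,dt,\qquad d\Omega=\big[P_\Omega b(t,Y)-\sigma(d-1)\Omega\big]dt+\sqrt{2\sigma}\,P_\Omega\,dB.\tag{4}$$
By Itô's formula these are distributional solutions. For $\sigma=0$ they are the push-forward solutions used in [1]. We write $W_p$ for the Wasserstein distances and $\mathcal P_1$ for the probability measures with finite first moment.

### 1.2 Previous results

Bostan and Carrillo [1, Theorem 1.2] proved that $W_1(f^\varepsilon_t,f_t)\to0$ locally uniformly in $t>0$, and down to $t=0$ for data on $M$. They assume $\sigma=0$, $U\in C_b^2$, $0\le h\in C^1_b$, and that $f^{\rm in}$ has compact support in $\{v\neq0\}$. For $\sigma>0$ they derived (2) only formally. Their later work [2] also proceeds by formal expansion and sets aside particles at rest. I know of no stronger rigorous result for (1).

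There are related results for finite-dimensional systems.

- For smooth ordinary differential equations, $O(\varepsilon)$ errors near an attracting slow manifold are classical [6].
- Katzenberger [10] and Funaki and Nagai [7] proved qualitative limit theorems for diffusions forced onto a manifold from its basin of attraction.
- Penalised overdamped Langevin dynamics are treated in [4, Appendix C].
- Hartmann, Neureither and Sharma [9] give pathwise rates for underdamped dynamics with affine constraints.

These results do not cover mean-field or singular interactions, or mass at the unstable equilibrium $v=0$.

### 1.3 New results

Define
$$\eta_\varepsilon(v)=\begin{cases}\min\{1,\varepsilon(1+|v|^{-1})\},&\sigma=0,\ v\ne0,\\ \min\{1,\varepsilon(1+|v|^{-2})\},&\sigma>0,\ v\neq0,\\ \sqrt\varepsilon,&\sigma>0,\ v=0,\end{cases}\qquad \mathcal E_\varepsilon=\int\eta_\varepsilon\,df^{\rm in}.$$

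**Theorem A (general data, sharp rates).** *Let $K,h$ be bounded and Lipschitz, and let $f^{\rm in}\in\mathcal P_1(\mathbb R^{2d})$. If $\sigma=0$, assume $f^{\rm in}(\{v=0\})=0$. Then (1) and (2) have unique global solutions. For every $T$ there is $C$, independent of $\varepsilon$, such that for $0<t\le T$,*
$$W_1(\Pi f^\varepsilon_t,f_t)\le C\big(1+\sqrt{\sigma/t}\big)\,\mathcal E_\varepsilon,\tag{A1}$$
$$\Big|W_1(f^\varepsilon_t,f_t)-\sqrt{\sigma\varepsilon/\pi}\Big|\le C\,\mathcal E_\varepsilon/t.\tag{A2}$$
*If $f^{\rm in}$ is carried by $M$, then $W_1(f_t^\varepsilon,f_t)\le C(\varepsilon+\sqrt{\sigma\varepsilon})$ on all of $[0,T]$.*

By dominated convergence, $\mathcal E_\varepsilon\to0$ in all cases. Moreover $\mathcal E_\varepsilon=O(\varepsilon)$ if $|v|^{-1}$ (for $\sigma=0$) or $|v|^{-2}$ (for $\sigma>0$) is integrable. This includes all data allowed in [1]. Section 4 shows that the order $\varepsilon$ in (A1) is optimal for every $\sigma\ge0$. The restriction for $\sigma=0$ cannot be dropped: if $K=0$, a population at rest stays at rest.

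The next two theorems allow singular kernels.

**Theorem B (singular kernels with noise).** *Let $\sigma>0$ and $1<q<\infty$. Suppose $(K,h)=k_1+k_2$, with $k_1\in L^q$ and $k_2$ bounded and uniformly continuous. Put*
$$\varpi(r)=r+\sup_{|z|\le r}\big(\|k_1(\cdot+z)-k_1\|_{L^q}+\|k_2(\cdot+z)-k_2\|_\infty\big).$$
*Let $f^{\rm in}\in\mathcal P_1$ satisfy $f^{\rm in}\le dx\otimes\mu$, where $\mu$ is a finite measure with compact support in $\mathbb R^d\setminus\{0\}$.*

*Then (2) has a unique maximal solution on an interval $[0,T^*)$ whose field is bounded on compact time intervals. If $K,h$ are bounded, $T^*=\infty$. For $T<T^*$ and small $\varepsilon$, (1) has a unique solution with bounded field on $[0,T]$, and*
$$\sqrt{\sigma\varepsilon/\pi}-C\varepsilon/t\le W_1(f^\varepsilon_t,f_t)\le C\big(\varpi(\sqrt\varepsilon)+e^{-2t/\varepsilon}\big).$$

For the Morse potential $U=C_Re^{-|x|/l_R}-C_Ae^{-|x|/l_A}$ we have $K\in W^{1,q}$ for $q<d$. With $h$ bounded and Lipschitz, the rate is then the optimal $\sqrt\varepsilon$. For $K=\pm x/|x|^d$, or $h$ the indicator of a ball, taking $q$ near $1$ gives every rate $\varepsilon^\theta$ with $\theta<1/2$. All Riesz forces $\pm x/|x|^{s+1}$ with $0\le s<d$ are covered.

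**Theorem C (Coulomb and BV kernels without noise).** *Let $\sigma=0$ and $K=k_0\,x/|x|^d+K_1$, with $k_0\in\mathbb R$ and $K_1,h\in BV_{\rm loc}$. Let $f^{\rm in}$ be the law of $(x,r\omega)$ under $g_r(x,\omega)\,dx\,d\omega\,\mu(dr)$. Here $\mu$ is a finite measure on $[r_0,R_0]$, $0<r_0<1<R_0$, and the $g_r$ are supported in $\{|x|\le L_0\}$ and bounded in $C^\gamma(M)$, $0<\gamma<1$.*

*Then (2) has a maximal solution $f\in L^\infty_{\rm loc}([0,T^*);C^\gamma(M))$. If $k_0=0$ and $K,h$ are bounded, $T^*=\infty$. For $T<T^*$ and small $\varepsilon$, (1) has a solution on $[0,T]$, and*
$$\|\Pi f_t^\varepsilon\|_{C^\gamma}\le C,\qquad W_2(\Pi f^\varepsilon_t,f_t)\le C\varepsilon,\qquad W_2(f^\varepsilon_t,f_t)\le C(\varepsilon+e^{-2t/\varepsilon}).$$
*Both solutions are unique among compactly supported solutions with bounded spatial density.*

Theorem C includes all Hölder densities with compact support in $\{v\ne0\}$, and all compactly supported Hölder densities on $M$. We do not claim $T^*=\infty$ for unbounded kernels.

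**Method.** The stiff term is linear in the variable $|v|^{-2}$. With noise, driving (3) and (4) by the same Brownian motion gives an error bound of order $\sqrt\varepsilon$. To reach order $\varepsilon$ we condition on the radial noise and run the limit process on a random clock, normalised to be exact at the observation time. This adapts the classical skew-product decomposition of Brownian motion.

The use of invariants of the fast flow comes from [1, 10], and the nonlinear stability argument from Dobrushin [5]. Theorem B uses the Girsanov approach to McKean–Vlasov equations (see [11, 13]). Theorem C uses a variant of Loeper's estimate [12].

**Notation.** $\|\cdot\|_p$ is the $L^p(\mathbb P)$ norm, $p<\infty$, and $\|\cdot\|_\infty$ is the supremum norm of a function. BDG is the Burkholder–Davis–Gundy inequality.

## 2. The speed

In Sections 2 and 3, $(X,V)$ solves (3) from a fixed point $(x,v)$, with a given measurable field bounded by $A$. Constants depend only on $d,\sigma,A,T$ and the moment exponents. In particular they do not depend on $(x,v)$ or $\varepsilon$.

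Put $S=|V|$ and $\Theta=V/|V|$. When $V=0$, let $\Theta$ be a uniform direction. If $\sigma>0$, then almost surely $V_s\ne0$ for all $s>0$, by a localised Girsanov transformation and $d\ge2$.

For $p\ge2$, the generator applied to $|v|^p$ is at most $\varepsilon^{-1}(C-|v|^{p+2})$. By Jensen's inequality, $z=\mathbb ES^p$ satisfies $\varepsilon z'\le C-z^{1+2/p}$. Hence
$$\|S_s\|_p\le C\varsigma_s,\qquad \varsigma_s:=1+\min\{|v|,\sqrt{\varepsilon/s}\}.\tag{5}$$

Let $v\neq0$, $u=S^{-2}$, $d\beta=\Theta\cdot dB$ and $\kappa=2\sqrt{2\sigma}$. Itô's formula gives
$$d\Theta=S^{-1}P_\Theta b\,ds-\sigma(d-1)S^{-2}\Theta\,ds+\sqrt{2\sigma}\,S^{-1}P_\Theta\,dB,\tag{6}$$
$$du=-\tfrac2\varepsilon(u-1)\,ds+D\,ds-\kappa u^{3/2}d\beta,\qquad D=-2u^{3/2}b\cdot\Theta+2cu+\sigma(8-2d)u^2.\tag{7}$$
Define
$$\bar u_s=1+(u_0-1)e^{-2s/\varepsilon},\qquad w_s=1+u_0e^{-2s/\varepsilon},\qquad \ell_s=(1+u_0)e^{-2s/\varepsilon}.$$
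These satisfy
$$|\bar u-1|\le\ell\le w\le1+\ell,\qquad (1-e^{-2s/\varepsilon})w_s\le\bar u_s\le w_s.$$
Let $\zeta=\inf\{s:u_s\ge2w_s\}$ and $\chi_s=\mathbf 1_{s<\zeta}$. For $s\le\zeta$ we have $u_s=\bar u_s+y_s$, where
$$y_s=\int_0^se^{-2(s-r)/\varepsilon}\chi_r\big(D_r\,dr-\kappa u_r^{3/2}d\beta_r\big).\tag{8}$$
Finally set
$$Z_s=-\kappa\int_0^se^{-2(s-r)/\varepsilon}d\beta_r,\qquad m_s=\bar u_s(1+\hat Z_s),$$
where $\hat Z$ is $Z$ truncated to $[-\frac12,\frac12]$. The variable $Z_s$ is a centred Gaussian of variance $2\sigma\varepsilon(1-e^{-4s/\varepsilon})$. Both $Z$ and $m$ depend only on $\beta$.

**Lemma 1.** *Let $\sigma>0$ and $\delta=\varepsilon(1+u_0)$. There is $\delta_0\in(0,1)$ such that, if $\delta\le\delta_0$, then for all $n,p\ge2$ and $s\le T$,*
$$\mathbb P(\zeta\le T)\le C_n\delta^n,\tag{9}$$
$$\big\|\chi_s\big(S_s^i-1+\tfrac i2Z_s\big)\big\|_p\le C(\delta+\ell_s)\varsigma_s\qquad(i=1,-1,-2),\tag{10}$$
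$$\|m_s-1-Z_s\|_p\le C(\delta+\ell_s),\qquad \int_0^T\|\chi_s(S_s^{-1}-\sqrt{m_s})\|_2^2\,ds\le C\delta^2.\tag{11}$$
*The right side of (10) has integral at most $C\delta$ over $[0,T]$.*

**Proof.** The last assertion is a direct integration.

*Proof of (9).* Since $\chi|D|\le Cw^2$, the drift part of (8) is bounded by
$$C\varepsilon(1+u_0^2e^{-2s/\varepsilon})\le C\delta w_s.$$
Write the stochastic part as $e^{-2s/\varepsilon}N_s$ with $N$ a martingale. Put $\lambda_s=e^{2s/\varepsilon}w_s=e^{2s/\varepsilon}+u_0$. Then
$$\langle N\rangle_s\le C\int_0^se^{4r/\varepsilon}w_r^3\,dr\le C\varepsilon(e^{4s/\varepsilon}+u_0^3)\le C(\varepsilon\lambda_s^2+\delta\lambda_0^2).$$
In particular,
$$\|y_s\|_p\le C\sqrt\delta\,w_s.\tag{12}$$

If $\zeta\le T$, then $y_\zeta\ge w_\zeta$, so $N_\zeta\ge\lambda_\zeta/2$ when $\delta_0$ is small. Cover $[0,T]$ by the intervals on which $2^k\le\lambda_s/\lambda_0\le2^{k+1}$. At most $1+3T/\varepsilon$ are needed. By BDG and Markov's inequality, the probability that $N\ge\lambda/2$ somewhere on the $k$th interval is at most $C_n(\varepsilon+4^{-k}\delta)^{n+1}$. Summing over $k$ and using $\varepsilon\le\delta$ gives (9).

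*Proof of (10).* By (9) and (12),
$$\|\chi_ru_r^{3/2}-1\|_p^2\le C\delta+Cw_r(\ell_r^2+\delta w_r^2)\le C(\delta+\ell_r^2+\ell_r^3).$$
We have $e^{-4(s-r)/\varepsilon}\ell_r^2=\ell_s^2$ and $\int_0^\infty\ell=\delta/2$. BDG therefore gives
$$\|y_s-Z_s\|_p^2\le C\big(\delta^2w_s^2+(s+\delta)\ell_s^2\big).\tag{13}$$
Thus $R=u-1-Z$ satisfies $\|\chi R\|_p\le C(\delta+\ell)$, which is the case $i=-2$. Next,
$$(\sqrt u-1)^2\le\min\{|u-1|,|u-1|^2\}\le4Z^2+2|R|,$$
so $\|\chi(\sqrt u-1)^2\|_p\le C(\delta+\ell)$. The other two cases follow from (5), Hölder's inequality and the identities
$$S^{-1}-1-\tfrac12Z=\tfrac12R-\tfrac12(\sqrt u-1)^2,\qquad S-1+\tfrac12Z=-\tfrac12R+(S+\tfrac12)(\sqrt u-1)^2.$$

*Proof of (11).* We have $|Z-\hat Z|\le2Z^2$ and $m-1-Z=(\bar u-1)(1+\hat Z)+\hat Z-Z$. This gives the first bound. For the second, use
$$(\sqrt u-\sqrt m)^2\le(u-m)^2/m,\qquad m_s\ge C^{-1}\min\{1,s/\varepsilon\}\,w_s.$$
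Before $\zeta$,
$$u-m=y-\bar u\hat Z=(y-Z)+(Z-\hat Z)-(\bar u-1)\hat Z.$$
So $\|\chi(u-m)\|_2^2$ obeys the bound (13). The interval $[\varepsilon,T]$ then contributes at most
$$C\int_0^T\big(\delta^2w_s+(s+\delta)\ell_s\big)ds\le C\delta^2.$$
For $s\le\varepsilon$, (8) gives directly $\|y_s-\bar u_s\hat Z_s\|_2^2\le C(s^2w_0^4+sw_0^3)\le Csw_0^3$. Also $w_s\ge e^{-2}w_0$ there. So $[0,\varepsilon]$ contributes at most $C\varepsilon^2w_0^2=C\delta^2$. ∎

## 3. The estimate for a given field

Let $b^0(t,x)$ be bounded by $A$ and $A$-Lipschitz in $(t,x)$. Let $(Y,\Omega)$ solve (4) with field $b^0$ and initial law $\Pi\delta_{(x,v)}$. Write $\xi=(X,\Theta)$.

**Proposition 2.** *If $v=0$, assume that $\sigma>0$ and that $b,c$ are uniformly Lipschitz in $x$. With $\eta=\eta_\varepsilon(v)$ and $0<t\le T$:*

(a) $\displaystyle W_1\big(\mathrm{Law}\,\xi_t,\mathrm{Law}(Y_t,\Omega_t)\big)\le C(1+\sqrt{\sigma/t})\,\eta+C\int_0^t\|b_s-b^0_s\|_\infty\,ds$;

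(b) $\displaystyle\big|\mathbb E|S_t-1|-\sqrt{\sigma\varepsilon/\pi}\big|\le C\eta/t$;

(c) $\displaystyle\int_0^T\sup_\phi\big|\mathbb E[\phi(X_s)(V_s-\Theta_s)]\big|\,ds\le C\eta$, *where the supremum is over $1$-Lipschitz $\phi$ with $|\phi|\le1$.*

**Proof.** If $\eta$ exceeds a fixed positive constant, all three claims follow from (5). Claim (b) for $t\le\varepsilon$ also follows from (5). We exclude these cases.

On $M$ define the bounded Lipschitz coefficients
$$F_1=(\omega,0),\quad F_{-1}=(0,P_\omega b^0(s,x)),\quad F_{-2}=(0,-\sigma(d-1)\omega),\quad \Sigma=\sqrt{2\sigma}\,(0,P_\omega).$$
The limit process has drift $F=F_1+F_{-1}+F_{-2}$ and diffusion coefficient $\Sigma$. By (6),
$$d\xi=\sum_iS^iF_i(s,\xi)\,ds+S^{-1}\Sigma(\xi)\,dB+S^{-1}\big(0,P_\Theta(b-b^0)\big)ds.\tag{14}$$

### Case 1: $\sigma=0$

Put $\delta=\varepsilon(1+\sqrt{u_0})=\eta$. Now $\chi|D|\le Cw^{3/2}$, so
$$|y_s|\le C\varepsilon(1+u_0^{3/2}e^{-2s/\varepsilon})\le C(\varepsilon+\delta\ell_s).$$
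For small $\delta$ this forces $\zeta>T$ and gives $|u-1|\le C(\varepsilon+\ell)$.

Use $|\sqrt u-1|\le\min\{|u-1|,|u-1|^{1/2}\}$, $|S-1|=S|\sqrt u-1|$ and (5). They give
$$|S_s-1|+|S_s^{-1}-1|\le C\varsigma_s\big(\varepsilon+\delta\varepsilon^{-1}e^{-s/\varepsilon}\big).$$
The right side has integral at most $C\delta$, and is at most $C\delta/s$ for $s\ge\varepsilon$. This proves (b) and (c). Claim (a) follows from (14) and Gronwall's lemma.

### Case 2: $\sigma>0$ and $v\ne0$

Here $\eta=\delta\le\delta_0$, as in Lemma 1.

*The coupling.* Add an independent scalar Brownian motion $\beta'$ to the filtration $(\mathcal F_s)$, and set $d\tilde B=P_\Theta\,dB+\Theta\,d\beta'$. By Lévy's theorem, $(\tilde B,\beta)$ is a $(d+1)$-dimensional Brownian motion. Hence $\tilde B$ remains a Brownian motion in the filtration $\mathcal G_s$ generated by $\mathcal F_s$ and the whole path of $\beta$. Since $P_\Theta\,d\tilde B=P_\Theta\,dB$, equation (14) holds in this filtration with $\tilde B$ in place of $B$.

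Fix $t$ and define the $\mathcal G_0$-measurable clock
$$\Lambda=\int_0^tm_r\,dr,\qquad\tau(s)=\frac t\Lambda\int_0^sm_r\,dr.$$
Let $\tilde\xi$ solve
$$d\tilde\xi=\tau'(s)F(\tau(s),\tilde\xi)\,ds+\sqrt{\tau'(s)}\,\Sigma(\tilde\xi)\,d\tilde B,\qquad\tilde\xi_0=\xi_0.$$
Conditionally on $\beta$, this is a deterministic time change of (4) with $\tau(t)=t$. Thus $\tilde\xi_t$ has exactly the law of $(Y_t,\Omega_t)$.

*The clock.* Since $\bar u/2\le m\le3\bar u/2$, we have $\tau'\le\nu:=3t\bar u/\int_0^t\bar u$. The function $\nu$ is deterministic and $\int_0^t\nu=3t$. Also,
$$I_s:=\int_0^sZ_r\,dr=-\kappa\int_0^se^{-2(s-r)/\varepsilon}\beta_r\,dr,\qquad\text{so}\qquad\big\|\sup_{s\le T}|I_s|\big\|_p\le C\varepsilon.$$
With (11), this gives $\|\Lambda-t\|_2\le C\delta$. By the definition of $\tau$,
$$\int_0^t|\tau'-m|=|\Lambda-t|,\qquad\int_0^t(\sqrt{\tau'}-\sqrt m)^2=(\sqrt t-\sqrt\Lambda)^2\le\frac{(\Lambda-t)^2}t.$$
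Using (11) again, we obtain
$$\Big\|\int_0^t|\tau'-1-Z|\Big\|_2+\big\|\sup_{s\le t}|\tau(s)-s|\big\|_2\le C\delta,\qquad\mathbb E\int_0^t\chi\,(S^{-1}-\sqrt{\tau'})^2\le\frac{C\delta^2}t.\tag{15}$$

*Proof of (a).* Put $\Delta_s=(\xi-\tilde\xi)_{s\wedge\zeta}$. Then
$$\Delta_s=\mathcal R_s+\int_0^s\chi\,\tau'\big[F(\tau,\xi)-F(\tau,\tilde\xi)\big]dr+\int_0^s\chi\sqrt{\tau'}\,\big[\Sigma(\xi)-\Sigma(\tilde\xi)\big]d\tilde B,$$
where
$$\begin{aligned}\mathcal R_s={}&\sum_i\int_0^s\chi\,(S^i-\tau')F_i(r,\xi)\,dr+\int_0^s\chi\,\tau'\big[F(r,\xi)-F(\tau,\xi)\big]dr\\&+\int_0^s\chi\,(S^{-1}-\sqrt{\tau'})\,\Sigma(\xi)\,d\tilde B+\int_0^s\chi S^{-1}\big(0,P_\Theta(b-b^0)\big)dr.\end{aligned}$$
By (15), the second and third terms have $L^2$ norm at most $C\delta/\sqrt t$. Since $\chi S^{-1}\le2+2\ell$, the fourth is at most $2\int_0^t\|b-b^0\|_\infty+C\delta$.

In the first term, (10) and (15) let us replace $S^i-\tau'$ by $-(1+i/2)Z$, at a cost $C\delta$ in $L^2$. Integration by parts gives
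$$\int_0^{s\wedge\zeta}Z_rF_i(r,\xi_r)\,dr=I_{s\wedge\zeta}F_i(s\wedge\zeta,\xi_{s\wedge\zeta})-\int_0^{s\wedge\zeta}I_r\,d\big[F_i(r,\xi_r)\big].$$
The path $r\mapsto b^0(r,X_r)$ is absolutely continuous, with derivative at most $C(1+S_r)$. So before $\zeta$, the process $F_i(r,\xi_r)$ has drift at most $C(S_r+w_r)$ and diffusion coefficient at most $C\sqrt{w_r}$. By (5), the bound on $I$ and $\int_0^Tw\le C$, the last display has $L^2$ norm at most $C\varepsilon$. Therefore
$$\sup_{s\le t}\|\mathcal R_s\|_2\le C\delta/\sqrt t+2\int_0^t\|b-b^0\|_\infty.$$

The Cauchy–Schwarz inequality and Itô's isometry give
$$\|\Delta_s\|_2^2\le C\|\mathcal R_s\|_2^2+C\int_0^s\nu_r\|\Delta_r\|_2^2\,dr.$$
By Gronwall's lemma, $\|\Delta_t\|_2\le C\sup_{s\le t}\|\mathcal R_s\|_2$. Finally, $|\xi_t-\tilde\xi_t|\le2+T+\int_0^TS$. By (5) and (9), the event $\{\zeta\le t\}$ contributes at most $C\delta$. This proves (a).

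*Proof of (b).* By (5), (9) and (10),
$$\|S_s-1+Z_s/2\|_1\le C(\delta+\ell_s)\varsigma_s.\tag{16}$$
At $s=t\ge\varepsilon$ this is at most $C\delta/t$, because $\ell_t\le\delta/t$. Also $\mathbb E|Z_t|/2=\sqrt{\sigma\varepsilon/\pi}\,(1-e^{-4t/\varepsilon})^{1/2}$, which is within $C\varepsilon/t$ of $\sqrt{\sigma\varepsilon/\pi}$.

*Proof of (c).* Put $Q_s=\phi(X_{s\wedge\zeta})\Theta_{s\wedge\zeta}$. Since $V-\Theta=(S-1)\Theta$, by (9) and (16) it suffices to estimate $\mathbb E[Q_sZ_s]$. The drift of $Q$ is at most $C(S+w)$. Its martingale part is an integral against $P_\Theta\,dB$, so it has zero covariation with $Z$. The product rule gives
$$|\mathbb E[Q_sZ_s]|\le C\sqrt\varepsilon\int_0^se^{-2(s-r)/\varepsilon}(\varsigma_r+w_r)\,dr,$$
uniformly in $\phi$. The integral of this bound over $[0,T]$ is at most $C\varepsilon^{3/2}$.

### Case 3: $\sigma>0$ and $v=0$

Here $\eta=\sqrt\varepsilon$, and all moments of $S$ are bounded by (5).

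*Times $t\le2\sqrt\varepsilon$.* If the fields vanish, $\Theta_t$ and $\Omega_t$ are uniform by symmetry. By Girsanov's theorem, the path laws with fields have relative entropy at most $Ct$ with respect to those without. By Pinsker's inequality, both directions are within $C\sqrt t$ of uniform in total variation. The positions move by $O(t)$ in mean. So the distance in (a) is at most $C\sqrt t\le C\sqrt{\varepsilon/t}$. Claim (b) is immediate, and these times contribute $O(\sqrt\varepsilon)$ to (c).

*The exit direction.* Now let $t>2\sqrt\varepsilon$, and put $\theta=\sqrt\varepsilon\wedge\inf\{s:S_s=\frac12\}$. The map $\Psi(v)=v/\sqrt{1-|v|^2}$ satisfies $\nabla\Psi(v)\,(1-|v|^2)v=\Psi(v)$. Thus, before $\theta$, the process $H_s=e^{-s/\varepsilon}\Psi(V_s)$ obeys
$$dH=e^{-s/\varepsilon}\big(O(1)\,ds+\sqrt{2\sigma}\,\nabla\Psi(V)\,dB\big).$$
Hence $\|\sup_{s\le\theta}|H_s|\|_p\le C\sqrt\varepsilon$. Before $\theta$ the drift of $S^2$ is at least $3S^2/(2\varepsilon)-C$, so Itô's formula gives $\|\int_0^\theta S^2\|_p\le C\varepsilon$. We also have
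$$e^{-s/\varepsilon}|\nabla\Psi(V_s)-\mathrm{Id}|\le C|H_s|S_s\quad(s\le\theta),\qquad e^{-\theta/\varepsilon}\le2|H_\theta|+\varepsilon.$$

Let $G=\sqrt{2\sigma}\int_0^\infty e^{-s/\varepsilon}dB$, an isotropic Gaussian with covariance $\sigma\varepsilon\,\mathrm{Id}$. Split this integral at $\theta$. The preceding bounds and BDG give
$$\|H_\theta-G\|_3\le C\varepsilon.$$
Since $d\ge2$, we have $\||G|^{-1}\|_{3/2}\le C\varepsilon^{-1/2}$. On the event $E=\{S_\theta<\frac12\}$ we have $|H_\theta|\le\varepsilon$. Off $E$ we have $|\Theta_\theta-G/|G||\le2|H_\theta-G|/|G|$. Hölder's inequality now yields
$$\mathbb P(E)+\mathbb E\Big|\Theta_\theta-\frac G{|G|}\Big|\le C\,\mathbb E\frac{|H_\theta-G|+\varepsilon}{|G|}\le C\sqrt\varepsilon.\tag{17}$$

*Restarting at $\theta$.* Let $p_{s,t}(z)$ be the transition law of the limit process. For $s\le t/2$,
$$W_1\big(p_{s,t}(z),p_{0,t}(z')\big)\le C\big(|z-z'|+s/\sqrt t\big).\tag{18}$$
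To see this, run the second process on the affine clock $\tau:[s,t]\to[0,t]$ and use the same noise for both. Then $|\tau(r)-r|\le s$, $\int|\tau'-1|=s$ and $\int(\sqrt{\tau'}-1)^2\le s^2/t$, and Gronwall's lemma gives (18).

Apply the strong Markov property at $\theta$, and use Case 2 off $E$. The conditional law of $\xi_t$ given $\mathcal F_\theta$ is within
$$C\Big(\varepsilon/\sqrt t+\mathbf 1_E+\int_0^t\|b-b^0\|_\infty\Big)$$
of $p_{\theta,t}(\xi_\theta)$. Moreover $|X_\theta-x|\le\sqrt\varepsilon$, and the average of $p_{0,t}(x,G/|G|)$ is the law of $(Y_t,\Omega_t)$. So (17), (18) and the convexity of $W_1$ prove (a).

The same conditioning gives $\mathbb E|S_t-1|\le C(\sqrt\varepsilon+\varepsilon/t+\mathbb P(E))\le C\sqrt\varepsilon$. This proves (b) and (c). ∎

## 4. Proof of Theorem A

**Existence, uniqueness and bounds.** Equation (4) has bounded Lipschitz coefficients on $M$, which are also Lipschitz in the law for $W_1$. It is therefore well posed by the usual Picard iteration, as in [3].

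For (3), fix a smooth radially nondecreasing function $\psi$, equal to $2$ for $|v|\le1$ and to $|v|$ for $|v|\ge3$. Then $(1-|v|^2)v\cdot\nabla\psi\le0$. Consider fields on $[0,T]$ with
$$\|c_t\|_{W^{1,\infty}}\le\|h\|_{W^{1,\infty}},\qquad\|b_t\|_{W^{1,\infty}}\le Ne^{Nt}.$$
Let $\Gamma^\varepsilon[a]$ be the field generated by the law of the solution of (3) driven by $a$. Itô's formula and Gronwall's lemma give
$$\mathbb E\psi(V_t)\le C\Big(1+\int_0^t\|b_s\|_\infty ds\Big)\le Ce^{Nt},$$
with $C$ independent of $N$ and $\varepsilon$. So $\Gamma^\varepsilon$ preserves this class for all large $N$, independently of $\varepsilon$.

Now fix $\varepsilon$. Take two fields in the class, with the same noise and initial values, and put $\Delta=|X-X'|+|V-V'|$. The stiff force is one-sided Lipschitz, so
$$\dot\Delta\le C_\varepsilon(1+S)\big(\Delta+\|a_t-a'_t\|_\infty\big).$$
By (5), the mean of $\int S$ over an initial interval of length $r\le1$ is at most $C\sqrt r$, for every starting time and point. Khas'minskii's lemma then bounds all exponential moments of $\int_0^TS$, uniformly in the starting point. Using (5) at times $s$ and $t$,
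$$\|\Gamma^\varepsilon[a]_t-\Gamma^\varepsilon[a']_t\|_\infty\le C\,\mathbb E[(1+S_t)\Delta_t]\le C_\varepsilon\,\mathbb E(1+S_0)\int_0^t(1+s^{-1/2})\|a_s-a'_s\|_\infty ds.$$
Thus $\Gamma^\varepsilon$ is a contraction in an exponentially weighted supremum norm. This gives existence, uniqueness, and a bound on the field $(b^\varepsilon,c^\varepsilon)$ that is uniform in $\varepsilon$.

**Convergence.** The limit field
$$b^0_t(x)=\mathbb E[K(x-Y_t)+h(x-Y_t)\Omega_t]$$
is Lipschitz in $x$. It is also Lipschitz in $t$, because $|Y_t-Y_s|\le t-s$ and $|\mathbb E[\Omega_t-\Omega_s\mid\mathcal F_s]|\le C(t-s)$. So Proposition 2 applies.

Put $z(t)=W_1(\Pi f_t^\varepsilon,f_t)$. Integrating (a) and (c) against $f^{\rm in}$ gives
$$z(t)\le C(1+\sqrt{\sigma/t})\,\mathcal E_\varepsilon+C\int_0^t\|b^\varepsilon-b^0\|_\infty,\qquad\int_0^t\|b^\varepsilon-b^0\|_\infty\le C\int_0^tz+C\mathcal E_\varepsilon.$$
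Since $t^{-1/2}$ is integrable, Gronwall's lemma proves (A1). Since $f_t$ is carried by $M$,
$$\mathbb E|S_t-1|\le W_1(f^\varepsilon_t,f_t)\le\mathbb E|S_t-1|+z(t).\tag{19}$$
With Proposition 2(b), this proves (A2).

For data on $M$ we have $\bar u\equiv1$. The bound on $y$ in Case 1, or (9) and (12), then gives $\mathbb E|S_t-1|\le C(\varepsilon+\sqrt{\sigma\varepsilon})$ on $[0,T]$. Estimate (A1) gives the same bound for $z(t)$, unless $\sigma>0$ and $t\le\varepsilon$. In that case (4), (9) and (14) show that both processes have moved by $O(\sqrt\varepsilon)$ in mean. ∎

**Optimality.** Take $K=h=0$ and $f^{\rm in}=\delta_{(0,v)}$ with $v\neq0$.

If $\sigma=0$, the direction is constant and $\dot S=\varepsilon^{-1}S(1-S^2)$. For $t>0$,
$$\frac{|X_t-Y_t|}\varepsilon\longrightarrow\Big|\int_1^{|v|}\frac{dr}{r(1+r)}\Big|=\Big|\log\frac{2|v|}{1+|v|}\Big|,$$
which is nonzero for $|v|\ne1$.

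If $\sigma>0$, equation (7) is autonomous, so $u$ is a function of $\beta$. Conditioning (6) on $\beta$ gives
$$\mathbb E\Theta_t=\Theta_0\,\mathbb E\exp\Big(-\sigma(d-1)\int_0^tu\Big).$$
Let $J=\int_0^{t\wedge\zeta}(u-1)$. Integrating (7) and using Lemma 1, we find $\|J\|_2\le C\varepsilon$ and
$$\mathbb EJ=\tfrac\varepsilon2\big(u_0-1+\sigma(8-2d)t\big)+o(\varepsilon).$$
Therefore
$$\mathbb E\Theta_t-\mathbb E\Omega_t=-\tfrac\varepsilon2\,\sigma(d-1)e^{-\sigma(d-1)t}\big(u_0-1+\sigma(8-2d)t\big)\Theta_0+o(\varepsilon).$$
In both cases, the order $\varepsilon$ in (A1) cannot be improved.

## 5. Proof of Theorem B

**Force-free processes.** Let $(X^\varepsilon,V^\varepsilon)$ solve (3) with zero field and initial law $f^{\rm in}$. Let $(X^0,V^0)$ solve (4) with zero field, the same Brownian motion and the projected initial point.

For $v\in\operatorname{supp}\mu$ and small $\varepsilon$, (10) gives $\|\chi_s(S_s^i-1)\|_p\le C(\sqrt\varepsilon+e^{-2s/\varepsilon})$. Apply BDG and Gronwall's lemma to (14), and use (5) and (9) on $\{\zeta\le T\}$. Uniformly in the initial point,
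$$\|X^\varepsilon_t-X^0_t\|_p\le C\sqrt\varepsilon,\qquad\|V^\varepsilon_t-V^0_t\|_p\le C(\sqrt\varepsilon+e^{-2t/\varepsilon}).\tag{20}$$
The function $\varpi$ is nondecreasing and subadditive. Hence $\varpi(r)\le(1+r/\sqrt\varepsilon)\varpi(\sqrt\varepsilon)$, and $\|\varpi(|X_t^\varepsilon-X_t^0|)\|_p\le C\varpi(\sqrt\varepsilon)$.

The displacements $X_t^\varepsilon-X_0$ and $X_t^0-X_0$ are functions of the initial velocity and $B$ only. We may thus integrate first in the initial position, using $f^{\rm in}\le dx\otimes\mu$. With $k=(K,h)$ this gives
$$\sup_x\|k(x-X_t^\varepsilon)\|_q\le C\quad(0\le\varepsilon\le1),\qquad\sup_x\|k(x-X^\varepsilon_t)-k(x-X^0_t)\|_q\le C\varpi(\sqrt\varepsilon).\tag{21}$$
In the same way, $\|k(x-X_t^0)-k(x'-X_t^0)\|_q\le C\varpi(|x-x'|)$.

**Change of measure.** With $\psi$ as in Section 4, the force-free generator $\mathcal L$ satisfies $\mathcal L\psi^n+n|v|^2\psi^n\le C_n\psi^n$ for all $\varepsilon\le1$. Hence
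$$\mathbb E\exp\Big(n\int_0^T|V^\varepsilon_s|^2ds\Big)\le C_n\quad\text{for every }n.\tag{22}$$
For a bounded measurable field $a=(b,c)$ and $\varepsilon\in[0,1]$, put
$$\alpha^\varepsilon_s[a]=\frac{b(s,X_s^\varepsilon)-c(s,X_s^\varepsilon)V_s^\varepsilon}{\sqrt{2\sigma}},\qquad L^\varepsilon_t[a]=\exp\Big(\int_0^t\alpha^\varepsilon[a]\cdot dB-\frac12\int_0^t|\alpha^\varepsilon[a]|^2ds\Big).$$
By (22), $L^\varepsilon[a]$ is a martingale. All its moments are bounded in terms of $\|a\|_\infty$, uniformly in $\varepsilon$. By Girsanov's theorem, under $L^\varepsilon_T[a]\,\mathbb P$ the force-free process solves (3) with field $a$, or (4) if $\varepsilon=0$. The reverse transformation, localised in $|V|$, gives uniqueness in law.

The field generated by this solution is
$$\Gamma^\varepsilon[a]_t(x)=\mathbb E\Big[L_t^\varepsilon[a]\,\big(K(x-X_t^\varepsilon)+h(x-X_t^\varepsilon)V_t^\varepsilon,\;h(x-X_t^\varepsilon)\big)\Big].$$
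By (21) and Hölder's inequality it is bounded uniformly in $\varepsilon$. Solutions of (1) and (2) correspond to fixed points of $\Gamma^\varepsilon$ and $\Gamma^0$.

Take two such densities $L,L'$ with integrands $\alpha,\alpha'$. The inequality $|e^x-e^y|\le(e^x+e^y)|x-y|$ and BDG give
$$\|L_t-L'_t\|_p^2\le C\int_0^t\|\alpha_s-\alpha'_s\|_{4p}^2\,ds.\tag{23}$$
Consequently, for fields bounded by $A$ and all $\varepsilon\in[0,1]$,
$$\|\Gamma^\varepsilon[a]_t-\Gamma^\varepsilon[a']_t\|_\infty^2\le C_A\int_0^t\|a_s-a'_s\|_\infty^2\,ds.\tag{24}$$
This proves uniqueness. Let $\mathcal T_A$ be the pointwise projection onto the ball of radius $A$. By (24), $\Gamma^\varepsilon\circ\mathcal T_A$ has a unique bounded fixed point on every $[0,T]$.

**The limit solution.** Take $\varepsilon=0$ and $A=1+\|\Gamma^0[0]\|_\infty$. By (24), the fixed point is within $C\sqrt t$ of $\Gamma^0[0]$, so the truncation is inactive for a short time. This and uniqueness define the maximal solution. If $K,h$ are bounded, then $\Gamma^0[a]$ is bounded independently of $a$, so $T^*=\infty$.

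**Convergence.** Fix $T<T^*$ and let $a=\Gamma^0[a]$ be the limit field. By the estimate following (21), $a$ has spatial modulus of continuity $C\varpi$. Put
$$r_\varepsilon(t)=\varpi(\sqrt\varepsilon)+e^{-2t/\varepsilon},\qquad\text{so that}\qquad\int_0^Tr_\varepsilon^2\le C\varpi(\sqrt\varepsilon)^2.$$
By (20), $\|\alpha_s^\varepsilon[a]-\alpha^0_s[a]\|_p\le Cr_\varepsilon(s)$. Then (20), (21) and (23) give
$$\|\Gamma^\varepsilon[a]_t-a_t\|_\infty\le Cr_\varepsilon(t).$$

Let $A=1+\sup_{\varepsilon\in[0,1]}\|\Gamma^\varepsilon[a]\|_\infty$, and let $a^\varepsilon$ be the fixed point of $\Gamma^\varepsilon\circ\mathcal T_A$. By (24),
$$\|a_t^\varepsilon-\Gamma^\varepsilon[a]_t\|_\infty^2\le C\int_0^t\|a_s^\varepsilon-\Gamma^\varepsilon[a]_s\|_\infty^2\,ds+C\varpi(\sqrt\varepsilon)^2.$$
So $\|a^\varepsilon-\Gamma^\varepsilon[a]\|_\infty\le C\varpi(\sqrt\varepsilon)$, which tends to $0$. For small $\varepsilon$ the truncation is inactive, and $a^\varepsilon$ defines a solution of (1). Moreover $\|a^\varepsilon_t-a_t\|_\infty\le Cr_\varepsilon(t)$. By (23),
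$$\|L_t^\varepsilon[a^\varepsilon]-L_t^0[a]\|_2\le C\varpi(\sqrt\varepsilon).$$

Let $\phi$ be $1$-Lipschitz. Both densities have conditional mean $1$ given the initial point, so we may subtract $\phi(X_0,0)$ when comparing the two expectations of $\phi$. This gives
$$\Big|\int\phi\,d(f_t^\varepsilon-f_t)\Big|\le C\|(X_t^\varepsilon,V_t^\varepsilon)-(X_t^0,V_t^0)\|_2+(1+T)\|L_t^\varepsilon[a^\varepsilon]-L^0_t[a]\|_1\le Cr_\varepsilon(t).$$
The lower bound follows from (19) and Proposition 2(b), which for $v\ne0$ needs only a bounded field. ∎

## 6. Proof of Theorem C

**Kernel estimates.** Suppose the field is bounded by $A$ and $\varepsilon$ is small in terms of $A$. Then the radial drift is positive at $|v|=r_0$ and negative at $|v|=R_0$. So speeds stay in $[r_0,R_0]$, and the particles stay in the ball $\mathcal B=\{|x|\le L_0+R_0T\}$.

Fix $\vartheta\in C_c^\infty$ equal to $1$ on $\mathcal B$. For $k\in\{K,h\}$ and $\varrho$ supported in $\mathcal B$,
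$$\|\vartheta\,k*\varrho\|_{C^{1,\gamma}}\le C\|\varrho\|_{C^\gamma},\qquad\|\vartheta\,k*\varrho\|_{L^2}\le C\|\varrho\|_{H^{-1}}.\tag{25}$$
The second estimate is dual to the local $L^2\to H^1$ bound for convolution with $k$. For the Coulomb kernel, these are the Schauder and $L^2$ estimates for the Newtonian potential. For BV kernels they hold because $\nabla k$ is a locally finite measure.

Let $(X,V)$ and $(X',V')$ be random variables with positions in $\mathcal B$, bounded velocities and bounded spatial densities. Recall the inequality
$$|\phi(x)-\phi(y)|\le C|x-y|\big(\mathcal M|\nabla\phi|(x)+\mathcal M|\nabla\phi|(y)\big)$$
for smooth $\phi$ (see [8]), where the maximal operator $\mathcal M$ is bounded on $L^2$. Together with the Cauchy–Schwarz inequality it gives
$$\|\rho-\rho'\|_{H^{-1}}+\|j-j'\|_{H^{-1}}\le C\|(X,V)-(X',V')\|_2.\tag{26}$$

In this section, $\Gamma^\varepsilon[a]$ is $\vartheta$ times the field generated by the solution driven by $a$. The value $\varepsilon=0$ refers to (4), with the convention $e^{-2t/0}=0$.

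**Lemma 3.** *Let the fields $a,a'$ have spatial $C^1$ norms at most $A$ and spatial $C^{1,\gamma}$ norms at most $\bar N$. For $0\le\varepsilon\le\varepsilon_0(A,\bar N)$,*
$$\|\Gamma^\varepsilon[a]_t\|_{C^{1,\gamma}}\le C\Big(1+\int_0^t\|a_s\|_{C^{1,\gamma}}ds\Big),\tag{27}$$
$$\|\Gamma^\varepsilon[a]_t-\Gamma^\varepsilon[a']_t\|_{L^2}\le C\int_0^t\|a_s-a'_s\|_{L^2}\,ds,\tag{28}$$
$$\|\Gamma^\varepsilon[a]_t-\Gamma^0[a]_t\|_{L^2}\le C(\varepsilon+e^{-2t/\varepsilon}).\tag{29}$$
*The constant $C$ depends on $A$, $T$ and the data, but not on $\bar N$ or $\varepsilon$. The right side of (27) also bounds the $C^\gamma$ norm of the density of $(X_t,\Theta_t)$.*

**Proof.** Fix the initial speed $r$. Regard $\Phi^\varepsilon_t=(X_t,\Theta_t)$ and $u_t$ as functions of the initial point $z\in M$. By (6) and (7),
$$\Phi_t^\varepsilon=z+\int_0^t\big(u^{-1/2}\Theta,\;u^{1/2}P_\Theta b\big)\,ds,\qquad u_t=\bar u_t+\int_0^te^{-2(t-s)/\varepsilon}D\,ds.\tag{30}$$
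For $\varepsilon=0$ we take $u\equiv1$.

The term $\bar u$ does not depend on $z$, and the exponential is at most $1$. As functions of $(X,\Theta,u)$, the integrands have $C^1$ norm at most $C$ and $C^{1,\gamma}$ norm at most $C(1+\|a_s\|_{C^{1,\gamma}})$. Differentiate (30) in $z$ and apply Gronwall's lemma, first in the supremum norm and then in the Hölder seminorm. This gives
$$\|\nabla_z(\Phi_t^\varepsilon,u_t)\|_\infty\le C,\qquad[\nabla_z(\Phi_t^\varepsilon,u_t)]_\gamma\le C\Big(1+\int_0^t\|a_s\|_{C^{1,\gamma}}ds\Big).\tag{31}$$
Equation (30) also gives
$$|u_t-1|\le C(\varepsilon+e^{-2t/\varepsilon}),\qquad\|\Phi_t^\varepsilon-\Phi^0_t\|_\infty\le C\varepsilon.\tag{32}$$

Interpolation between (31) and (32) yields $\operatorname{Lip}(\Phi_t^\varepsilon-\Phi_t^0)\le C_{\bar N}\,\varepsilon^{\gamma/(1+\gamma)}$. The flow $\Phi^0_t$ is bi-Lipschitz, with a constant depending only on $A$ and $T$. For $\varepsilon\le\varepsilon_0(A,\bar N)$, the map $\Phi_t^\varepsilon$ is therefore bi-Lipschitz with twice that constant. Its image is open and closed in the connected manifold $M$, so it is a diffeomorphism.

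Let $J_t$ be its Jacobian, which is bounded above and below. The push-forward of $g_r$ has density $(g_r/J_t)\circ(\Phi_t^\varepsilon)^{-1}$. This density is bounded by $C$, and by (31) its $C^\gamma$ norm is bounded by the right side of (27). The same holds after multiplication by the velocity, which is a Lipschitz function on $M$ by (31). Integrating in $r$ and $\omega$ and applying (25) proves (27) and the last assertion.

Now subtract the equations (30) for $a$ and $a'$, and take $L^2(f^{\rm in})$ norms. The spatial densities are bounded, so Gronwall's lemma gives
$$\|(X_t,V_t)-(X'_t,V'_t)\|_2\le C\int_0^t\|a_s-a'_s\|_{L^2}\,ds.\tag{33}$$
With (25) and (26), this proves (28). In the same way, (32) proves (29). ∎

We also use the standard interpolation inequality
$$\|g\|_{C^1}\le C\|g\|_{L^2}^{\theta}\|g\|_{C^{1,\gamma}}^{1-\theta},\qquad\theta=\theta(d,\gamma)\in(0,1).\tag{34}$$

**The limit solution.** Put $A=1+\sup_{t\le1}\|\Gamma^0[0]_t\|_{C^1}$, and let $N$ be the corresponding constant in (27) for $T=1$. Consider fields on $[0,T_0]$, supported in $\operatorname{supp}\vartheta$, with
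$$\|a'_t\|_{C^1}\le A,\qquad\|a'_t\|_{C^{1,\gamma}}\le Ne^{Nt}.\tag{35}$$
By (27), $\Gamma^0$ preserves the second bound. By (28) and (34), $\|\Gamma^0[a']_t-\Gamma^0[0]_t\|_{C^1}\le1$ if $T_0$ is small, so it preserves the first. This set is closed in $L^1(0,T_0;L^2)$, and by (28) the map is a contraction in an exponentially weighted norm. We obtain a local solution. Its lifespan is bounded below in terms of the $C^\gamma$ norm and the support of the data.

**Uniqueness.** Compare a solution whose field is Lipschitz with any compactly supported solution of bounded spatial density, enlarging $\mathcal B$ if necessary. For fixed $\varepsilon\ge0$, Gronwall's lemma applied to (3) or (4) gives (33), using the Lipschitz bound of the first field only. Then (25), (26) and Gronwall's lemma show that the two solutions coincide. In particular $T^*$ is well defined.

**Bounded kernels.** Suppose $k_0=0$ and $K,h$ are bounded. Then the limit field is bounded. Since $\partial_t\log J_t=-(d-1)\,\Omega\cdot b$, the density stays bounded on finite time intervals. So does the $C^1$ norm of the cut-off field, because the kernels are BV. Lemma 3 and Gronwall's lemma then bound the $C^\gamma$ norm of the density. Hence $T^*=\infty$.

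**Existence and convergence for $\varepsilon>0$.** Fix $T<T^*$ and let $a=\Gamma^0[a]$ be the cut-off limit field. By Lemma 3, for some $\varepsilon_1>0$,
$$A:=1+\sup_{0\le\varepsilon\le\varepsilon_1}\ \sup_{t\le T}\|\Gamma^\varepsilon[a]_t\|_{C^1}<\infty.$$
Let $N$ be the constant in (27) for this $A$. Let $\mathcal A$ be the set of fields on $[0,T]$ that satisfy (35) and
$$\int_0^t\|a'_s-a_s\|_{L^2}\,ds\le N'e^{N't}\varepsilon\qquad(t\le T).\tag{36}$$
By (27) and Gronwall's lemma, $a\in\mathcal A$.

We check that $\Gamma^\varepsilon$ maps $\mathcal A$ into itself, for $N'$ large and then $\varepsilon$ small.

- The second bound in (35) is preserved by (27).
- By (28) and (29), $\int_0^t\|\Gamma^\varepsilon[a']-a\|_{L^2}\le C\varepsilon(e^{N't}-1)+C\varepsilon$. So (36) is preserved once $N'\ge C$.
- By (28), (34) and (36), $\|\Gamma^\varepsilon[a']_t-\Gamma^\varepsilon[a]_t\|_{C^1}\le C\varepsilon^\theta\le1$. So the first bound in (35) is preserved.

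By (28), $\Gamma^\varepsilon$ has a fixed point $a^\varepsilon\in\mathcal A$. Since $\vartheta=1$ along all trajectories, it defines a solution of (1) on $[0,T]$. Lemma 3 gives the $C^\gamma$ bound.

By (33) and (36), the $\varepsilon$-characteristics driven by $a^\varepsilon$ and by $a$ differ by $O(\varepsilon)$ in $L^2(f^{\rm in})$. Estimate (32) compares the latter with the limit characteristics. Since speeds stay in $[r_0,R_0]$, both $W_2$ bounds follow. ∎
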